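# The higher order boundary Harnack inequality by a change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Silva and Savin proved that if two harmonic functions $u>0$ and $v$ vanish on a portion of a $C^{k,\alpha}$ boundary, then $v/u$ is $C^{k,\alpha}$ up to that portion. We give a one-page proof, the same for every $k\ge1$. The functions $x_1,\dots,x_{n-1},u$ are harmonic coordinates that flatten the boundary. In these coordinates the Laplacian has no first-order terms, so the textbook Schauder estimate gives $v$ one extra derivative. Dividing by the last coordinate costs only that derivative. The argument also covers general nondivergence operators.

## 1. Introduction

Let $n\ge2$, $k\ge1$ and $0<\alpha<1$. Let
$$\Omega=\{(x',x_n)\in\mathbb R^n: x_n>g(x')\},\qquad g(0)=0,\qquad \|g\|_{C^{k,\alpha}}\le1 .$$
In particular $|\nabla g|\le 1$. Write $\Gamma=\partial\Omega$, $\Omega_r=\Omega\cap B_r$ and $\Gamma_r=\Gamma\cap B_r$.

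**Theorem 1** (De Silva–Savin [DS, Theorem 1.1]). *Let $u>0$ and $v$ be harmonic in $\Omega_1$ and vanish continuously on $\Gamma_1$, with $u(e_n/2)=1$. Then*
$$\Big\|\frac vu\Big\|_{C^{k,\alpha}(\Omega_{1/2})}\le C(n,k,\alpha)\,\|v\|_{L^\infty(\Omega_1)} .$$

Classical theory gives $u,v\in C^{k,\alpha}$, and hence only $v/u\in C^{k-1,\alpha}$. The content of the theorem is the last derivative.

### Known proofs

The proofs we know of follow one of two routes.

1. **Polynomial approximation.** De Silva and Savin [DS] approximate $v$ at each boundary point by $uP$, where $P$ is a polynomial whose coefficients solve a linear system. They improve the approximation by compactness, correct the polynomial, and iterate over scales. Vita [V] recently used a related approximation, with a blow-up argument, for quotients across nodal sets.

2. **Degenerate equations.** The quotient $w=v/u$ solves $\operatorname{div}(u^2\nabla w)=0$. Terracini, Tortone and Vita [TTV] develop a Schauder theory for such equations by regularization, blow-up and a Liouville theorem. Zhang [Z] does so by weighted Poincaré and Caccioppoli inequalities and a Campanato iteration. This route was extended to Dini-type hypotheses in [JV, DJV].

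Both routes establish a new Schauder-type estimate designed for the quotient. Both also have applications that we do not address.

### What is new

We show that Theorem 1 needs no new estimate. Near a boundary point, write
$$v(x)=V\big(x',u(x)\big).$$
By the chain rule, $V$ solves a uniformly elliptic equation $\tilde a^{ij}V_{ij}=0$ in a half ball, with $\tilde a^{ij}\in C^{k-1,\alpha}$ and zero data on the flat boundary. Hence $V\in C^{k+1,\alpha}$, although $v$ is in general only $C^{k,\alpha}$. It follows that $v/u=V/y_n$ is $C^{k,\alpha}$.

Beyond the two classical facts in Section 2, the proof uses only calculus. There is no compactness argument, iteration over scales, approximating polynomial or weighted space. Section 3 contains the whole proof. Section 4 extends it to the general operators of [DS, Theorems 2.4 and 3.1], under the same hypotheses.

The ingredients are old. The map $x\mapsto(x',u(x))$ is the partial hodograph map of Kinderlehrer and Nirenberg [KN]. We use it only to change variables in the linear equation for $v$, so no nonlinear equation appears. The gain of regularity in harmonic coordinates is familiar in geometry; see DeTurck and Kazdan [DK], and [AKKLT] for boundary harmonic coordinates. To our knowledge, it has not been observed before that these ideas prove Theorem 1.

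## 2. Two classical facts

A constant is *universal* if it depends only on $n,k,\alpha$. The letter $C$ denotes such constants. Subscripts on $u,v,V,w$ denote partial derivatives, and repeated indices are summed. Put
$$d(x)=x_n-g(x'),\qquad B_\rho^+=B_\rho\cap\{y_n>0\}.$$
In $\Omega$ we have $d/\sqrt2\le\operatorname{dist}(\cdot,\Gamma)\le d$. In our estimates, the $C^{j,\alpha}$ norm includes the supremum and the $\alpha$-Hölder seminorm of every derivative of order at most $j$.

**(A) Boundary regularity and Hopf's lemma.** *If $u$ is as in Theorem 1, there are universal $C$ and $c_0\in(0,1)$ such that*
$$\|u\|_{C^{k,\alpha}(\Omega_{2/3})}\le C,\qquad u\ge c_0\,d\quad\text{in }\Omega_{2/3}.$$
*In particular $u_n\ge c_0$ on $\Gamma_{2/3}$.*

This is also the starting point of [DS]; see (2.1) there. The Appendix recalls how the uniform constants follow from the normalization $u(e_n/2)=1$.

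**(B) The Schauder estimate in a half ball.** *Let $\tilde a^{ij},F\in C^{k-1,\alpha}(B_\rho^+)$, with $(\tilde a^{ij})\ge\mu I$ and $\mu>0$. Suppose that $V\in C^2(B_\rho^+)\cap C(\overline{B_\rho^+})$ solves $\tilde a^{ij}V_{ij}=F$ and vanishes on $\{y_n=0\}$. Then $V\in C^{k+1,\alpha}(B^+_{\rho/2})$ and*
$$\|V\|_{C^{k+1,\alpha}(B_{\rho/2}^+)}\le C'\big(\|V\|_{L^\infty(B_\rho^+)}+\|F\|_{C^{k-1,\alpha}(B_\rho^+)}\big),$$
*where $C'$ depends only on $n,k,\alpha,\rho,\mu$ and $\|\tilde a^{ij}\|_{C^{k-1,\alpha}}$.*

See [GT, Corollary 6.7, Lemma 6.18, and Theorem 6.19 in its local form].

## 3. Proof of Theorem 1

Fix $p\in\Gamma_{3/5}$ and define
$$\Phi(x)=\big(x'-p',\,u(x)\big).$$

**Step 1: $\Phi$ flattens the boundary.** By (A), there is a universal $r\in(0,1/50)$ such that $u_n\ge c_0/2$ on
$$D=\{x:\ |x'-p'|<r,\ 0<d(x)<r\}\subset\Omega_{2/3}.$$
On each vertical segment of $\overline D$, the function $u$ increases strictly from $0$ to at least $\rho:=c_0r/2$. So $\Phi$ is injective on $\overline D$, and $\Phi(D)\supset B_\rho^+$. The inverse $\Psi$ is continuous on $\overline{B_\rho^+}$ and sends the flat part of the boundary into $\Gamma$.

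Since $\det D\Phi=u_n\ge c_0/2$, both $D\Phi$ and $(D\Phi)^{-1}$ have universally bounded $C^{k-1,\alpha}(D)$ norms. The map $\Phi$ is Lipschitz, because $D$ is a bi-Lipschitz image of a cylinder. The identity $D\Psi=(D\Phi)^{-1}\circ\Psi$ shows first that $\Psi$ is Lipschitz on the convex set $B_\rho^+$, and then, by the chain rule, that $\|\Psi\|_{C^{k,\alpha}(B_\rho^+)}\le C$.

**Step 2: $v$ gains a derivative in the new coordinates.** Let $V=v\circ\Psi$. This function is smooth in $B_\rho^+$, continuous on the closure, and zero on $\{y_n=0\}$. Differentiating $v=V\circ\Phi$ twice gives
$$0=\Delta v=(\nabla\Phi^i\cdot\nabla\Phi^j)\;V_{ij}\circ\Phi\;+\;(\Delta\Phi^i)\;V_i\circ\Phi. \tag{1}$$
**Every component of $\Phi$ is harmonic, so the last term vanishes.** Thus
$$\tilde a^{ij}V_{ij}=0\quad\text{in }B_\rho^+,\qquad\text{where}\quad(\tilde a^{ij})=(D\Phi\,D\Phi^{T})\circ\Psi .$$
By Step 1, this matrix is uniformly elliptic and bounded in $C^{k-1,\alpha}$, with universal constants. By (B),
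$$\|V\|_{C^{k+1,\alpha}(B^+_{\rho/2})}\le C\|v\|_{L^\infty}. \tag{2}$$

**Step 3: divide by the last coordinate.** Since $V(y',0)=0$,
$$W(y):=\frac{V(y)}{y_n}=\int_0^1V_n(y',ty_n)\,dt .$$
Differentiating under the integral and using (2), we get $\|W\|_{C^{k,\alpha}(B_{\rho/2}^+)}\le C\|v\|_{L^\infty}$.

Choose a universal $\sigma\in(0,r/2)$ such that $\Phi$ maps $\Omega\cap B_\sigma(p)\subset D$ into $B_{\rho/2}^+$. On this set $v/u=W\circ\Phi$. Therefore
$$\|v/u\|_{C^{k,\alpha}(\Omega\cap B_\sigma(p))}\le C\|v\|_{L^\infty}. \tag{3}$$

**Step 4: cover $\Omega_{1/2}$.** Let $x\in\Omega_{1/2}$. If $\operatorname{dist}(x,\Gamma)<\sigma/2$, then $B_{\sigma/4}(x)\subset B_\sigma(p)$ for some $p\in\Gamma_{3/5}$, and (3) applies. Otherwise $B_{\sigma/2}(x)\subset\Omega_{2/3}$ and $u\ge c_0\sigma/4$ on $B_{\sigma/4}(x)$, so we can use (A) and the interior derivative estimates for $v$. In both cases
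$$\|v/u\|_{C^{k,\alpha}(\Omega\cap B_{\sigma/4}(x))}\le C\|v\|_{L^\infty}.$$
Since $\sigma$ is universal, the theorem follows. $\qquad\blacksquare$

**Remarks.**

(i) Formula (1) shows where the extra derivative comes from. With the usual flattening $(x',x_n-g(x'))$, the coefficient of $V_n$ is $-\Delta g$. This is one derivative rougher than the leading coefficients, and it is the only obstacle to (2). Flattening with $u$ removes it.

(ii) The proof uses only $\sup_{\Omega_{2/3}}|v|$. If $v>0$, then (A) applied to $v/v(e_n/2)$ bounds this by $Cv(e_n/2)$. So $\|v\|_{L^\infty}$ can then be replaced by $(v/u)(e_n/2)$, as stated in [DS].

## 4. General operators

Let $L=a^{ij}\partial_{ij}+b^i\partial_i+c$ in $\Omega_1$, where $A=(a^{ij})$ is symmetric and
$$\lambda I\le A\le\Lambda I,\qquad \|A\|_{C^{k-1,\alpha}}\le\Lambda .$$
Assume that $b$ and $c$ have norm at most $\Lambda$ in $C^{k-2,\alpha}$ if $k\ge2$, and in $L^\infty$ if $k=1$. Universal constants may now depend also on $\lambda$ and $\Lambda$.

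Solutions are strong solutions. By interior regularity they lie in $W^{2,q}_{\rm loc}$ for all $q<\infty$, and they are classical if $k\ge2$. Fact (A) holds for $L$ as well; see the Appendix.

**Theorem 2** ([DS, Theorems 2.4 and 3.1]). *Suppose that $Lu=0$, $u>0$ and $Lv=f\in C^{k-1,\alpha}$ in $\Omega_1$. Suppose that $u$ and $v$ vanish continuously on $\Gamma_1$, and that $u(e_n/2)=1$. Then*
$$\|v/u\|_{C^{k,\alpha}(\Omega_{1/2})}\le C\big(\|v\|_{L^\infty(\Omega_1)}+\|f\|_{C^{k-1,\alpha}(\Omega_1)}\big).$$

*Proof.* If $b=0$ and $c=0$, affine functions are solutions. Section 3 then applies unchanged, with $(\tilde a^{ij})=(D\Phi\,A\,D\Phi^T)\circ\Psi$ and $F=f\circ\Psi$. In general, we replace $1,x_1,\dots,x_{n-1}$ by nearby solutions $h_0,h_1,\dots,h_{n-1}$.

Fix $p\in\Gamma_{3/5}$ and translate it to the origin. Extend $u$ and the coefficients across $\Gamma$, with universal bounds in their respective spaces, for example by flattening and higher order reflection. In a ball of small universal radius, $A$ is still uniformly elliptic and $u_n>0$. In a smaller such ball, $u$ therefore has the same sign as $d$.

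*The solutions $h_j$.* Let $q=n/(1-\alpha)$, so that $W^{2,q}(B_1)\subset C^{1,\alpha}(B_1)$. For small $r$, consider
$$L_r=a^{ij}(rx)\partial_{ij}+r\,b^i(rx)\partial_i+r^2c(rx)\quad\text{in }B_1 .$$
Its principal part is an isomorphism from $W^{2,q}\cap W_0^{1,q}(B_1)$ onto $L^q(B_1)$, with universally bounded inverse [GT, Theorems 9.1, 9.13 and 9.15]. The remaining part has operator norm at most $Cr$. So, for small $r$, the operator $L_r$ also has a universally bounded inverse.

Let $\ell_0=1$, and $\ell_j=x_j$ for $1\le j<n$. Since $|L_r\ell_j|\le Cr$, there are functions $H_j$ with
$$L_rH_j=0,\qquad \|H_j-\ell_j\|_{C^{1,\alpha}(B_1)}\le Cr .$$
Put $h_0(x)=H_0(x/r)$, and $h_j(x)=rH_j(x/r)$ for $1\le j<n$. These functions solve $Lh_j=0$ in $B_r$, and
$$h_0=1+O(r),\qquad \nabla(h_j/h_0)=e_j+O(r)\quad(1\le j<n).$$

*The coordinates.* Define
$$Z=\frac{(h_1,\dots,h_{n-1},u)}{h_0},\qquad \Phi=Z-Z(0).$$
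Since $u(0)=0$, we have $\Phi^n=u/h_0$ and $\det D\Phi(0)=u_n(0)+O(r)$. Fix a universal $r$ so small that $h_0\ge1/2$ and $\det D\Phi(0)\ge c_0/2$.

The $h_j$ are universally bounded in $C^{k,\alpha}(B_{r/2})$. This was just shown for $k=1$, and follows from interior Schauder estimates for $k\ge2$. By the inverse function theorem, $\Phi$ maps a ball of universal radius diffeomorphically onto a neighborhood of $\overline{B_\rho}$, with $\rho$ universal. Both $\Phi$ and its inverse $\Psi$ have universal $C^{k,\alpha}$ bounds. Since $\Phi^n$ has the sign of $d$, the map $\Psi$ sends $B_\rho^+$ into $\Omega$ and its flat boundary into $\Gamma$.

*The equation.* The operator
$$\mathcal Mw:=h_0^{-1}L(h_0w)=a^{ij}w_{ij}+\big(b^i+2a^{ij}\partial_jh_0/h_0\big)w_i$$
has no zeroth-order term. In $\Omega$ it annihilates every component of $\Phi$, and $\mathcal M(v/h_0)=f/h_0$. Let $V=(v/h_0)\circ\Psi$. As in (1), the chain rule gives
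$$\tilde a^{ij}V_{ij}=(f/h_0)\circ\Psi\quad\text{in }B_\rho^+,\qquad (\tilde a^{ij})=(D\Phi\,A\,D\Phi^T)\circ\Psi. \tag{4}$$
This equation is uniformly elliptic, and its coefficients and right side are $C^{k-1,\alpha}$.

If $k\ge2$, the computation is classical. If $k=1$, then $\Phi$, $\Psi$ and $V$ are in $C^1\cap W^{2,q}_{\rm loc}$ away from the boundary, and (4) holds almost everywhere. Its data are $C^{0,\alpha}$, so $V\in C^2(B_\rho^+)$ by interior regularity [GT, Theorem 9.19].

Now (B) gives
$$\|V\|_{C^{k+1,\alpha}(B^+_{\rho/2})}\le C\big(\|v\|_{L^\infty}+\|f\|_{C^{k-1,\alpha}}\big).$$
The factor $h_0$ cancels in the quotient, so again $v/u=(V/y_n)\circ\Phi$. Steps 3 and 4, with the interior $C^{k,\alpha}$ estimate for $Lv=f$, finish the proof. $\qquad\blacksquare$

## Appendix. The classical bounds (A)

Nothing here is new, and [DS] uses these bounds without proof. We derive them for the operator $L$ of Section 4, which includes $\Delta$, to confirm that the constants are universal.

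**Upper bound.** Join $x\in\Omega_{0.7}$ to $e_n/2$ by the polygon with intermediate vertices $(x',0.71)$ and $(0,0.71)$. It stays in $B_{0.998}$. On its first side $d$ increases at unit rate, and on the other sides $d\ge0.01$. Harnack's inequality [GT, Corollary 9.25], applied along a chain of at most $C(1+|\log d(x)|)$ balls, gives
$$C^{-1}d^{N}\le u\le Cd^{-N}\quad\text{in }\Omega_{0.7}, \tag{5}$$
with $N$ universal. Hence $\int_{\Omega_{0.7}}u^{1/(2N)}\le C$. The local maximum principle at the boundary [GT, Theorem 9.26] bounds the supremum of $u$ by its $L^\varepsilon$ mean on a larger ball, for any fixed $\varepsilon>0$. So $u\le C$ in $\Omega_{0.69}$.

**Linear growth.** Fix $p\in\Gamma_{0.685}$. Put $R=|x-p|$ and $t=x_n-p_n-\nabla g(p')\cdot(x'-p')$. Then $|d-t|\le KR^{1+\alpha}$ for a universal $K>0$. Define
$$s_\pm=t\pm2KR^{1+\alpha},\qquad \varphi_\pm=s_\pm\mp Ms_\pm^{1+\alpha},\qquad L_0=L-c .$$
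Where $s_\pm>0$ and $R$ is small, we have $s_\pm\le2R$, $\ \tfrac12\le|\nabla s_\pm|\le2$ and $|D^2s_\pm|\le CR^{\alpha-1}\le Cs_\pm^{\alpha-1}$. Choose $M$ large and then $\delta<0.005$ small, both universal. On $\{s_\pm>0\}\cap B_\delta(p)$ we get $s_\pm/2\le\varphi_\pm\le2s_\pm$ and
$$\mp L_0\varphi_\pm\ge\big(M\alpha\lambda/4-C\big)s_\pm^{\alpha-1}\ge1\ge\Lambda\varphi_\pm .$$

On $\{s_->0\}\cap B_\delta(p)\subset\Omega$, we have $(L_0-\Lambda)u\le0\le(L_0-\Lambda)\varphi_-$. On the spherical part of the boundary $d\ge K\delta^{1+\alpha}$, so $u\ge C^{-1}$ there by (5). On the rest of the boundary $\varphi_-=0$. The maximum principle gives $u\ge C^{-1}\varphi_-$.

On $\Omega\cap B_\delta(p)$, we have $|L_0u|\le C$ and $s_+\ge KR^{1+\alpha}$. The maximum principle gives $u\le C\varphi_+$.

Evaluate both bounds on the vertical line through $p$, where $t=R=d$, and use (5) where $d\ge\delta$. This gives
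$$c_0d\le u\le Cd\quad\text{in }\Omega_{0.68}. \tag{6}$$

**Regularity.** For $k\ge2$, the bound $\|u\|_{C^{k,\alpha}(\Omega_{2/3})}\le C\sup_{\Omega_{0.69}}u$ is the local boundary Schauder estimate [GT, §§6.2 and 6.4]. For $k=1$ and $L=\Delta$, it is Kellogg's estimate [GT, Corollary 8.36]. This completes (A) for Theorem 1.

For $k=1$ and general $L$, we use the following case of the Gilbarg–Hörmander estimates [GH]. Let $G$ be a bounded $C^{1,\alpha}$ domain and let $A\in C^{0,\alpha}$ be uniformly elliptic. If $z\in C^2(G)\cap C(\overline G)$ solves $a^{ij}\partial_{ij}z=0$ and has $C^{1,\alpha}$ boundary values, then $\|z\|_{C^{1,\alpha}(G)}\le C\|z\|_{C^{1,\alpha}(\partial G)}$.

By (6) and scaled interior estimates, $|\nabla u|\le C$ in $\Omega_{0.675}$. Fix $p\in\Gamma_{0.67}$, and extend $A$ to $B_\delta(p)$ as in Section 4, decreasing $\delta$ if necessary. Choose a $C^{1,\alpha}$ domain $G$, with universal bounds, such that $\Omega\cap B_{\delta/10}(p)\subset G\subset\Omega\cap B_\delta(p)$. Choose a cutoff $\eta\in C_c^\infty(B_{\delta/10}(p))$ equal to $1$ on $B_{\delta/20}(p)$.

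Then $F=a^{ij}\partial_{ij}(\eta u)$ is universally bounded in $G$. Solve $a^{ij}w_{ij}=F\mathbf 1_G$ in $B_\delta(p)$ with zero boundary values, so that $\|w\|_{C^{1,\alpha}}\le C\|w\|_{W^{2,q}}\le C$. The quoted estimate, applied to $z=\eta u-w$, bounds $u$ in $C^{1,\alpha}(\Omega\cap B_{\delta/20}(p))$. Together with interior estimates, this gives (A).
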